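\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\varpi}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[Conductors and newforms for odd unitary groups]{Conductors and newforms for irreducible representations of odd unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
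Let $G$ be the unitary group in $2n+1$ variables attached to an arbitrary quadratic extension of $p$-adic fields. We classify the irreducible representations of $G$ which admit a newform. For each of them, generic or not, we determine the conductor, prove that the newform is unique, and give a basis for the oldforms of every level. The newform of every generic representation is a test vector for the Whittaker functional.
\end{abstract}

\maketitle

\section*{Introduction}

A theory of local newforms distinguishes a line in an irreducible representation of a $p$-adic group by means of a sequence of open compact subgroups. The first such theory is due to Casselman \cite{C1} for $\GL(2)$. It was extended to generic representations of $\GL(n)$ in \cite{JPSS} and \cite{Re}. Roberts and Schmidt \cite{RS} treated $\mathrm{PGSp}(4)$, including its non-generic representations. For unramified $\U(2,1)$ with $p\neq2$, Miyauchi \cite{M1} introduced subgroups $K_m$, $m\ge0$. Write $V(m)$ for the space of $K_m$-fixed vectors in a representation $(\pi,V)$, and $N_\pi$ for the least $m$ with $V(m)\neq0$.

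\begin{thm}[\cite{M2}]\label{thm:M}
Let $(\pi,V)$ be an irreducible generic representation of unramified $\U(2,1)$, where $p\ne2$. Then the Whittaker functional is non-zero on $V(N_\pi)$, and $\dim V(m)=\lfloor (m-N_\pi)/2\rfloor+1$ for $m\geq N_\pi$.
\end{thm}

The same paper computes $\dim V(m)$ for the non-generic constituents of principal series. For unramified $\U(2n+1)$ with $p\neq 2$, Atobe, Oi and Yasuda \cite{AOY} proved that a tempered representation admits a newform exactly when it is generic, and they identified $N_\pi$ with the conductor of the $L$-parameter. Cheng \cite{Ch} obtained the dimension formula for all generic representations. For tempered ones he also proved the non-vanishing of the Whittaker functional and found bases of oldforms, under an assumption on $\gamma$-factors which was verified in \cite{CW}.

These results leave three problems: the test vector property for non-tempered generic representations when $n\ge2$, the non-tempered non-generic representations when $n\geq2$, and the removal of the hypotheses on $p$ and on the quadratic extension. In this paper we solve all three.

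Let $E/F$ be any quadratic extension of $p$-adic fields. Let $\ri$ be the ring of integers of $E$, $\mi$ its maximal ideal and $\mi^\partial$ the different of $E/F$. Let $G=\U(2n+1)$, $n\geq1$, be the unitary group of the antidiagonal matrix with entries $1$. By a \emph{level} we mean an integer $m\geq0$, which is required to be even if $E/F$ is ramified. With blocks of sizes $n,1,n$, we put
\[
K_m=\begin{pmatrix}\ri&\ri&\mi^{-r}\\ \mi^r&1+\mi^r&\ri\\ \mi^r&\mi^r&\ri\end{pmatrix}\cap G,\qquad r=m+\partial .
\]
For $\partial=0$ these are the groups of \cite{M1} and \cite{AOY}. We say that $\pi$ \emph{admits a newform} if $V(m)\neq0$ for some level $m$. We regard the $L$-parameter $\phi$ of $\pi$ as a conjugate-orthogonal representation of $W_E\times\mathrm{SL}_2(\C)$, and write $c(\phi)$ for the exponent of its conductor. It is even if $E/F$ is ramified.

\begin{thm}\label{thm:A}
Let $(\pi,V)$ be an irreducible generic representation of $G$ with parameter $\phi$. Then $N_\pi=c(\phi)$, the Whittaker functional is non-zero on $V(N_\pi)$, and for every level $m\geq N_\pi$,
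\[
\dim V(m)=\binom{\lfloor (m-N_\pi)/2\rfloor+n}{n}.
\]
\end{thm}

To describe the general case, recall that the parameters with a given infinitesimal parameter $\lambda$ are the orbits in a vector space of monodromy operators \cite{Vo}. The operators with a given standard $L$-factor $L(s,\phi)$ form an irreducible subvariety, which we call a \emph{stratum}. We say that $\phi$ is \emph{saturated} if its orbit is open in its stratum. Equivalently, $\phi$ has the largest Jordan type in its stratum. Let $c_{\max}$ be the largest conductor of a parameter with the same $\lambda$ as $\phi$, and put
\[
d=d(\phi)=\lceil (c_{\max}-c(\phi))/2\rceil .
\]
We have $0\le d\le n$. Let $\mu$ be the unramified quadratic character of $E^\times$.

\begin{thm}\label{thm:B}
Let $(\pi,V)$ be an irreducible representation of $G$ with parameter $\phi$.

(1) $\pi$ admits a newform if and only if $\phi$ is saturated and the tempered representation in the Langlands datum of $\pi$ is generic.

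(2) In that case $N_\pi=c(\phi)$, and $V(N_\pi)$ is spanned by one vector $v$.

(3) Suppose that $\pi$ admits a newform, and let $m=N_\pi+2k+i$ be a level, with $k\ge0$ and $i\in\{0,1\}$. If $i=1$ and $L(s,\phi\otimes\mu)$ has a pole at $s=1/2$, then $V(m)=0$. Otherwise
\[
\dim V(m)=\binom{k+n-d}{n-d},
\]
and the vectors $\eta^k\theta^iT_1^{a_1}\cdots T_{n-d}^{a_{n-d}}v$ with $a_1+\dots+a_{n-d}\leq k$ form a basis for $V(m)$.
\end{thm}

Here $\eta$, $\theta$ are level raising operators and the $T_l$ are Hecke operators of $\U(2n)$ (see subsection~\ref{ss:K}). By (1), the representations which admit a newform are classified by their infinitesimal parameters together with their $L$-factors.

The proof has four steps. Firstly, we show that a Whittaker function which is fixed by $K_m$ and is an eigenfunction of the Bernstein center is determined by its restriction to $\GL_n(E)$. Secondly, we treat tempered representations by Rankin--Selberg integrals. This step does not use the fundamental lemma of \cite{AOY}, and so it works for every $E/F$. Thirdly, we pass to standard modules by analytic continuation, which gives Theorem~\ref{thm:A}. Finally, we deform the parameter to find Hecke operators which annihilate the fixed vectors of a Langlands quotient. A comparison of Hilbert series shows that there are no further relations.

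Several of our tools come from earlier work. The construction of newforms from Rankin--Selberg integrals goes back to \cite{JPSS}. The mirabolic filtration and the level lowering criterion (our Lemma~\ref{lem:eta}) were used in \cite{RS}, \cite{M1} and \cite{Ts}. The production of oldforms by Hecke operators of a subgroup is taken from \cite{Re} and \cite{Ch}. Proposition~\ref{prop:K} is an analogue of the injectivity of the Kirillov map for $\GL(n)$, for which see \cite{MM}. Like \cite{AOY} and \cite{Ch}, we rely on Mok's local Langlands correspondence \cite{Mok}.

\section{Preliminaries}

In subsection~\ref{ss:K} we describe the groups $K_m$ by lattices and define the level raising operators. In subsection~\ref{ss:L} we collect what we need about $L$-parameters.

\subsection{Notation}
Let $\p$ be a uniformizer of $E$, $q=\#\ri/\mi$ and $\nu=|\cdot|_E$. We identify the norm-one group $E^1$ with the center of $G$, and put $E^1_r=E^1\cap(1+\mi^r)$. The symbol $\doteq$ means equality up to a non-zero constant. Parabolic induction and Jacquet modules are normalized.

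The hermitian form $\langle\ ,\ \rangle$ is linear in the first variable, and the standard basis is $e_1,\dots,e_n,v_0,f_n,\dots,f_1$. Let $Y$ and $Y^*$ be the $\ri$-lattices spanned by the $e_l$ and by the $f_l$. Let $H\simeq\U(2n)$ be the stabilizer of $v_0$. We denote by $\GL_n=\GL_n(E)$ its Siegel Levi subgroup and by $S$ the corresponding unipotent radical in $H$. Let $B\supset U$ and $B_H\supset U_H$ be the upper triangular Borel subgroups of $G$ and $H$ with their unipotent radicals. For $a\in\Z^n$, put $\p^a=\mathrm{diag}(\p^{a_1},\dots,\p^{a_n})\in\GL_n$.

Fix a character $\psi_E$ of $E$ with conductor $\ri$. Put $\psi(u)=\psi_E(u_{12}+\dots+u_{n,n+1})$ for $u\in U$, and $\W=\mathrm{Ind}_U^G\psi$. All non-degenerate characters of $U$ are conjugate to $\psi$.

\subsection{Level raising operators}\label{ss:K}
Let $\Lambda$ be an $H$-translate of $\mi^\alpha Y\oplus\mi^\beta Y^*$, where $r=\alpha+\beta\geq\partial$. Put $L=\Lambda\oplus\mi^rv_0$ and
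\[
K(\Lambda)=\{g\in G\mid gL=L,\ gv_0-v_0\in L\},\qquad R(\Lambda)=K(\Lambda)\cap H.
\]
Thus $R(\Lambda)$ is the stabilizer of $\Lambda$ in $H$. We have $K_m=K(\Lambda_m)$ for $\Lambda_m=Y\oplus\mi^{m+\partial}Y^*$.

For every level $m$, the group $R_m=R(\Lambda_m)$ is a special maximal compact subgroup of $H$. In the ramified case this uses that $m$ is even, since elements of trace zero have valuation congruent to $\partial$ modulo $2$. The group $K_0$ contains the root subgroups attached to a special vertex of $G$, and so does $K_1$ in the unramified case. Hence
\begin{equation}\label{eq:Iw}
G=BK_0,\qquad\text{and } G=BK_1\text{ if $E/F$ is unramified.}
\end{equation}

Choose $\kappa$ with $\kappa+\bar\kappa=1$, lying in $\ri$ if $E/F$ is unramified and in $\mi^{1-\partial}$ otherwise. For an isotropic vector $x\perp v_0$, define $n(x)\in G$ by
\[
n(x)w=w+\langle w,v_0\rangle x-\langle w,x\rangle v_0-\kappa\langle w,x\rangle x .
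\]
It lies in $K(\Lambda)$ if $x\in\Lambda$. The next lemma is a variant of \cite[Lemma 2.2]{Ch}.

\begin{lem}\label{lem:dec}
Let $\Lambda=\mi^\alpha Y\oplus\mi^\beta Y^*$ with $r\geq\max(1,\partial)$. Every $g\in K(\Lambda)$ has the form $n(x)n(y)zh$ with $x\in\mi^\alpha Y$, $y\in\mi^\beta Y^*$, $z\in E^1_r$ and $h\in R(\Lambda)$. The first three factors lie in $K(\Lambda')$ whenever $\Lambda\subset\Lambda'$.
\end{lem}

\begin{proof}
Write $gv_0=x_0+bv_0+y_0$ with $x_0\in\mi^\alpha Y$, $y_0\in\mi^\beta Y^*$ and $b\in1+\mi^r$. Since $\kappa\mi^r\subset\mi$, the contraction principle gives $\gamma\in\mi^r$ with $\gamma(1-\bar\kappa\bar\gamma)=\langle y_0,x_0\rangle$. Taking traces, we get
\[
(1-\gamma)(1-\bar\gamma)=1-\mathrm{tr}\langle y_0,x_0\rangle=b\bar b .
\]
So $z=b/(1-\gamma)$ lies in $E^1_r$. Put $y=y_0/z$ and $x=x_0/(z(1-\kappa\gamma))$. Then $\langle y,x\rangle=\gamma$ and
\[
n(x)n(y)zv_0=z\bigl((1-\kappa\gamma)x+(1-\gamma)v_0+y\bigr)=gv_0 .
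\]
This gives the factorization. The last assertion is clear.
\end{proof}

It follows that for $\Lambda\subset\Lambda'$ we have $K(\Lambda)=R(\Lambda)(K(\Lambda)\cap K(\Lambda'))$. Therefore
\begin{equation}\label{eq:av}
\text{averaging over $R(\Lambda)$ maps $V^{K(\Lambda')}$ into $V^{K(\Lambda)}$}
\end{equation}
for every smooth representation $(\pi,V)$ of $G$. The lemma also shows that the groups $K(\p^k\Lambda_m)$, $k\ge0$, decrease to $R_m$. Let $\eta$ be the action of $\p^{(-1,\dots,-1)}$. Then $\eta V^{R_m}=V^{R_{m+2}}$ and
\begin{equation}\label{eq:fil}
V^{R_m}=\bigcup_{k\geq0}V^{K(\p^k\Lambda_m)},\qquad \eta^kV^{K(\p^k\Lambda_m)}=V(m+2k).
\end{equation}
If $E/F$ is unramified, let $\theta:V^{R_m}\to V^{R_{m+1}}$ be the average over $R_{m+1}$. By \eqref{eq:av}, $\theta V(m)\subset V(m+1)$. Throughout, statements about $\theta$ or about odd levels are to be omitted when $E/F$ is ramified.

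The Satake isomorphism identifies the Hecke algebra of $(H,R_m)$ with the ring $A$ of Laurent polynomials in $X_1,\dots,X_n$ which are invariant under permutations and inversions of the variables. We have $A=\C[T_1,\dots,T_n]$, where
\[
P(y):=\prod_{l=1}^n(X_l+X_l^{-1}-y)=\sum_{l=0}^nT_l\,(-y)^{n-l}.
\]
Let $A_k$ be the space of polynomials of degree at most $k$ in the $T_l$. It has dimension $\binom{k+n}{n}$, and consists of the elements of $A$ in which all exponents of the $X_l$ lie in $[-k,k]$. It is spanned by the double cosets of the $\p^a$ with all $|a_l|\leq k$. For such $a$ we have $\p^k\Lambda_m\subset\p^a\Lambda_m$. So \eqref{eq:av} gives
\begin{equation}\label{eq:hecke}
A_kV^{K(\p^l\Lambda_m)}\subset V^{K(\p^{k+l}\Lambda_m)},\qquad \eta^kA_kV(m)\subset V(m+2k).
\end{equation}

\subsection{$L$-parameters}\label{ss:L}
We write $\sigma^*$ for the conjugate dual of $\sigma$, and $S_a$ for the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$. The infinitesimal parameter of $\phi$ is $\lambda(w)=\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. We use the following properties of the correspondence (\cite{Mok}, \cite{At}, \cite{Moe}).

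\begin{enumerate}
\item[(L1)] Each tempered packet has exactly one generic member. The correspondence is compatible with tempered induction and with Langlands quotients.
\item[(L2)] The central character satisfies $\omega_\pi(a/\bar a)=\det\phi(a)$.
\item[(L3)] The infinitesimal parameter of $\pi$ is that of its cuspidal support. Parameters of generic supercuspidal representations are trivial on $\mathrm{SL}_2(\C)$.
\end{enumerate}

If $m\geq c(\phi)$, then $\omega_\pi$ is trivial on $E^1_{m+\partial}$. Indeed $c(\det\phi)\leq c(\phi)$, and $z\in E^1_{m+\partial}$ equals $a/\bar a$ for $a=1+\kappa(z-1)$. (If $m+\partial=0$, use Hilbert's Theorem 90.)

Let $M(\phi)$ be the standard module with parameter $\phi$ and generic tempered datum, and $J(\phi)$ its Langlands quotient. The cuspidal support of $M(\phi)$ depends only on $\lambda$. Indeed, by (L3) its unitary part is the generic representation whose parameter is the sum of the conjugate self-dual constituents of odd multiplicity in $\lambda$.

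For an irreducible summand $\sigma$ of $\phi$, let $e(\sigma)$ be the real number for which $\sigma\nu^{-e(\sigma)}$ is tempered. Put $\|\phi\|^2=\sum_\sigma e(\sigma)^2\dim\sigma$. By \cite[XI.2.13]{BW}, $J(\phi)$ occurs once in $M(\phi)$, and the parameters of all other constituents have smaller norm.

To a summand $\chi\boxtimes S_a$ with $\chi$ an unramified character, we attach its \emph{end} $\chi(\p)q^{-a/2}$ and its \emph{beginning} $\chi(\p)q^{a/2}$. Let $t_\phi(x)$ be the number of summands with end $x$. By duality, $t_\phi(x^{-1})$ is the number with beginning $x$. Put
\[
j_\phi(x)=\min(t_\phi(x),t_\phi(x^{-1})),\qquad L_\phi(X)=\prod_{l=1}^n\prod_x(1-xX_l)^{-t_\phi(x)} .
\]
Then $L_\phi(X)=\prod_lL(1/2,\phi\otimes\chi_l)$, where $\chi_l$ is the unramified character with $\chi_l(\p)=X_l$. In particular, $L(s,\phi\otimes\mu)$ has a pole at $1/2$ if and only if $j_\phi(-1)>0$.

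Fix $\lambda$. Let $\lambda_b$ be the isotypic part of $\lambda$ for the unramified character with value $b$ at $\p$. For a monodromy operator $N$, let $N_x$ be its component between $\lambda_{xq^{1/2}}$ and $\lambda_{xq^{-1/2}}$. Then
\begin{equation}\label{eq:rank}
t_\phi(x)=\dim\lambda_{xq^{1/2}}-\rank N_x,\qquad c(\phi)=c(\lambda)+\sum_x\rank N_x .
\end{equation}
Conjugate-orthogonality identifies $N_{1/x}$ with the transpose of $N_x$, up to a scalar, and makes $N_{\pm1}$ bilinear forms. For $x=\pm1$, the form $N_x$ is symmetric if $\chi\boxtimes S_2$ with $\chi(\p)=x$ is conjugate-orthogonal, and alternating otherwise. So it is symmetric exactly when $x=-1$ and $E/F$ is unramified.

There are no other conditions on the $N_x$, and they are independent of the ramified part of $N$. Hence a stratum is given by fixing the ranks of the $N_x$, or equivalently the function $j_\phi$. It is irreducible, so it contains exactly one saturated parameter. It lies in the closure of every stratum with larger ranks.

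For $y=x+x^{-1}$, put
\[
d_\phi(y)=\begin{cases}j_\phi(x)&\text{if }x\neq\pm1,\\ \lfloor j_\phi(x)/2\rfloor&\text{if $x=\pm1$ and $N_x$ is alternating},\\ \lceil j_\phi(x)/2\rceil&\text{if $x=-1$ and $N_x$ is symmetric}.\end{cases}
\]
By \eqref{eq:rank} we have $d(\phi)=\sum_yd_\phi(y)\leq n$. Moreover $c_{\max}-c(\phi)=2d(\phi)$ if $j_\phi(-1)=0$.

\begin{lem}\label{lem:norm}
If $\phi\neq\phi'$ and the orbit of $\phi$ lies in the closure of that of $\phi'$, then $\|\phi'\|<\|\phi\|$.
\end{lem}

\begin{proof}
The Jordan type of $N'$ dominates that of $N$. Suppose that they were equal. The tangent space at $N$ to its $\GL_{2n+1}(\C)$-orbit meets the space of monodromy operators in the tangent space to the orbit of $\phi$, because $\lambda$ is semisimple. So the orbit of $\phi$ is open among the monodromy operators of this Jordan type. It would therefore meet the orbit of $\phi'$, which is absurd. Now $\|\phi\|^2=\|\lambda\|^2-\sum(a^3-a)/12$, where $a$ runs over the sizes of the Jordan blocks of $N$. The lemma follows by strict convexity.
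\end{proof}

\section{Restriction of Whittaker functions}

By a \emph{Whittaker module} we mean a submodule of $\W$ of finite length on which the Bernstein center of $G$ acts by scalars. In this section we show that the $R_m$-fixed vectors in such a module are determined by their zeta series. We then obtain a criterion for lowering their level.

\subsection{Injectivity}
We need two known facts, which hold for $G$ and for its Levi subgroups.

\begin{enumerate}
\item[(W1)] For a standard parabolic subgroup $Q$ with Levi factor $M$, the constant term $W\mapsto W_Q$ identifies the Jacquet module of $\W$ with the Whittaker space of $M$. We have $W(a)=\delta_Q^{1/2}(a)W_Q(a)$ for all sufficiently contracting $a$ in the center of $M$ (\cite{BH}, \cite{De}, \cite{Ma}).
\item[(W2)] The module $\Gamma=\text{c-Ind}_U^G\psi^{-1}$ is projective \cite[Appendix]{CSa}, and all its endomorphisms come from the Bernstein center \cite[\S4]{BH}.
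\end{enumerate}

Let $V\subset\W=\Gamma^\vee$ have finite length. Then $\Gamma\to V^\vee$ is onto, and by (W2) every map $\Gamma\to V^\vee$ lifts to an element of the center. So every Whittaker functional on $V$ has the form $W\mapsto(zW)(1)$ with $z$ in the Bernstein center.

For $0\le k\le n$, let $Q_k$ be the standard parabolic subgroup with Levi factor $\GL_k\times G'$, where $G'=\U(2n-2k+1)$. For a representation $V$ of $G$, let $V^{[k]}$ be the $\GL_k$-module obtained from the Jacquet module along $Q_k$ by taking $(U\cap G',\psi)$-coinvariants. Let $U_n$ be the unipotent radical of $Q_n$. The group $\GL_n\ltimes U_n/S$ is the mirabolic subgroup of $\GL_{n+1}(E)$, and it acts on the coinvariants $V_S$. Up to twists, the $V^{[k]}$ are the derivatives of $V_S$ in the sense of \cite{BZ}.

\begin{prop}\label{prop:K}
Let $V$ be a Whittaker module. Suppose that $W\in V$ is fixed by an Iwahori subgroup of $H$ adapted to the diagonal torus, and that $W$ vanishes on $\GL_n$. Then $W=0$.
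\end{prop}

\begin{proof}
Iwahori-fixed vectors inject into $V_{U_H}$ \cite[Theorem 7.9]{BK}, hence into $V_S$. So it is enough to prove that restriction to $\GL_n$ is injective on $V_S$. Its kernel is a mirabolic submodule. The derivatives are exact functors, and a non-zero module has a non-zero derivative. Thus we have to show that any $W\in V$ which vanishes on $\GL_n$ has zero image in every $V^{[k]}$.

By (W1) we regard the Jacquet module $V'$ along $Q_k$ as a space of functions on $\GL_k\times G'$. Let $V'_0$ be the subspace of functions which vanish on $\GL_k\times1$. For $g\in\GL_k$, the sequence $W_{Q_k}(\p^lg,1)$, $l\in\Z$, vanishes for large $l$. It is finite under translation, since $V'$ has finite length. So it vanishes identically, and $W_{Q_k}\in V'_0$.

We claim that $V'_0$ is stable under the Bernstein center of $G'$. It is stable under that of $\GL_k$, and the center of $G$ acts by scalars. So it is enough to see that these two centers generate the action of the center of $G'$.

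A block of $V'$ is determined by its $\GL_k$-component, so we may work in one block. Let $\mathfrak s$ be an inertial class of supercuspidal representations of a general linear group. The quotient $(\mathfrak s\cup\mathfrak s^*)/*$ is $\C$ or $\C^\times$, and we fix a coordinate on it. For each of $G$, $\GL_k$ and $G'$, form the monic polynomial whose roots are the coordinates of the members of the cuspidal support in $\mathfrak s\cup\mathfrak s^*$. Its coefficients lie in the respective Bernstein center. On $V'$, the first polynomial is the product of the other two. As $\mathfrak s$ varies, the center of $G'$ is generated by the coefficients of the third polynomial and, in the case of $\C^\times$, the inverse of its constant term. The claim follows by division of polynomials.

Hence each function $w_g=W_{Q_k}(g,\cdot)$ on $G'$ satisfies $(zw_g)(1)=0$ for all $z$ in the Bernstein center of $G'$. So $w_g$ is killed by every Whittaker functional on the module which it generates. The $G'$-module generated by $W_{Q_k}$ has finite length, so it embeds in a finite sum of these modules. By exactness, $W_{Q_k}$ has zero image in $V^{[k]}$.
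\end{proof}

\subsection{Zeta series}
Let $V$ be a Whittaker module. For $W\in V^{R_m}$, put
\[
Z(W)=Z(W;X)=\sum_{a_1\geq\dots\geq a_n}W(\p^a)\,\delta_{B_H}^{-1/2}(\p^a)\,s_a(X),
\]
where $s_a$ is the Schur function. In the non-zero terms $a_n$ is bounded below, and $a_n\geq0$ if $W\in V(m)$. The series converges when the $|X_l|$ are small. By Proposition~\ref{prop:K}, \emph{the map $Z$ is injective on $V^{R_m}$.}

Let $I(X)$ be the principal series of $H$ induced from $\chi_1\otimes\dots\otimes\chi_n$. Let $\xi^m$ be its $R_m$-fixed vector with $\xi^m(1)=1$. For $\xi\in I(X)$, let $f_\xi$ be its Jacquet integral along $U\cap\GL_n$ with respect to $\psi^{-1}$. The Rankin--Selberg integral \cite{BS}
\[
\Psi_X(W,\xi)=\int_{U_H\backslash H}W(h)f_\xi(h)\,dh
\]
is an $H$-invariant pairing. The Iwasawa decomposition and the formula of \cite{CS} for $\GL_n$ give
\begin{equation}\label{eq:Psi}
\Psi_X(W,\xi^m)\doteq\prod_{l<l'}(1-q^{-1}X_l/X_{l'})\cdot Z(W;X),\qquad W\in V^{R_m}.
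\end{equation}
Put $D=X_1\cdots X_n$ and $\Theta=\prod_l(1+X_l)$.

\begin{lem}\label{lem:Z}
For $W\in V^{R_m}$ and $T\in A$, we have
\[
Z(TW)=T\,Z(W),\qquad Z(\eta W)\doteq D\,Z(W),\qquad Z(\theta W)\doteq\Theta\,Z(W).
\]
In particular $\theta^2\doteq\eta P(-2)$ on $V^{R_m}$.
\end{lem}

\begin{proof}
The first formula follows from \eqref{eq:Psi}, and the second is immediate. For the third, we have $\Psi_X(\theta W,\xi^{m+1})=\beta\,\Psi_X(W,\xi^m)$, where $\beta$ is the average of $\xi^{m+1}$ over $R_m$. The set $R_m/(R_m\cap R_{m+1})$ is the set of Lagrangian subspaces of $\Lambda_m/\p\Lambda_m$. Its Schubert cells are indexed by $a\in\{0,1\}^n$. The cell of $a$ has $\delta_{B_H}^{-1/2}(\p^a)$ points, and $\xi^{m+1}$ takes the value $\delta_{B_H}^{1/2}(\p^a)X^a$ on it. So $\beta\doteq\Theta$. The last assertion follows from $\Theta^2=DP(-2)$.
\end{proof}

\begin{lem}\label{lem:eta}
Let $m\geq2$, and suppose that $E^1_{m-2+\partial}$ acts trivially on $V$. If $W\in V(m)$ and the power series $Z(W)$ is divisible by $D$, then $W\in\eta V(m-2)$.
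\end{lem}

\begin{proof}
Put $r=m+\partial$, $\Lambda'=\mi^{-1}Y\oplus\mi^rY^*$ and $\Lambda''=\p^{-1}\Lambda_m$. Then $\Lambda_m\subset\Lambda'\subset\Lambda''$ and $\eta V(m-2)=V^{K(\Lambda'')}$. Let $W'$ be the average of $W$ over $C=K(\Lambda')\cap K(\Lambda'')$.

By Lemma~\ref{lem:dec}, an element of $C$ has the form $n(x)n(y)zh$ with $x\in\mi^{-1}Y$, $y\in\mi^rY^*$, $z\in E^1_{r-1}$ and $h\in R_m$. The last three factors fix $W$. So $W'$ is the average of $W$ over $C\cap U_n$. By hypothesis, $W|_{\GL_n}$ is supported on matrices $g$ whose last row has entries in $\mi$. For such $g$ and for $u\in C\cap U_n$, we have $\psi(gug^{-1})=1$. Hence $W'=W$ on $\GL_n$.

Both functions are fixed by $C\cap H$. This group is the stabilizer in $R_m$ of the image of $Y$ in $\Lambda_m/\p\Lambda_m$, so it contains an Iwahori subgroup. Proposition~\ref{prop:K} gives $W=W'$.

Thus $W$ is fixed by the $n(x)$ with $x\in\mi^{-1}Y$. Conjugating by the long Weyl element of $R_m$, we see that it is fixed by the $n(y)$ with $y\in\mi^{r-1}Y^*$. These elements generate $K(\Lambda'')$ together with $R_m$ and $E^1_{r-2}$. For $r\geq3$ this is Lemma~\ref{lem:dec}. For $r=2$ it holds because a hyperspecial subgroup is generated by its torus and its root subgroups.
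\end{proof}

\section{Tempered case}

In this section we determine the spaces $V(m)$ for tempered representations. We begin with a lemma on the principal series of $H$.

\begin{lem}\label{lem:gen}
If $|X_1|\leq\dots\leq|X_n|\leq1$, then $I(X)$ is generated by $\xi^0$ and $\xi^1$ (by $\xi^0$ alone if $E/F$ is ramified). Every irreducible representation of $H$ with a non-zero $R_m$-fixed vector is a quotient of such an $I(X)$.
\end{lem}

\begin{proof}
Suppose first that $X$ is unitary. By \cite{Ke}, $I(X)$ is irreducible unless $E/F$ is unramified and some $X_l=-1$. In that case it has two irreducible summands, and we may assume $X_n=-1$. By the Gindikin--Karpelevich formula \cite{C2}, the intertwining operator of the last simple reflection multiplies $\xi^m$ by $(-1)^m$ times a non-zero constant. So $\xi^0$ and $\xi^1$ lie in different summands.

In general it follows that $I(X)$ is a direct sum of standard modules, each of which contains $\xi^0$ or $\xi^1$. The same formula shows that this vector survives in the Langlands quotient, so it generates the standard module. The last assertion follows, since a spherical representation is determined by its Satake parameter.
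\end{proof}

\begin{prop}\label{prop:ng}
If $(\pi,V)$ is irreducible, tempered and not generic, then $V^{R_m}=0$ for every level $m$.
\end{prop}

\begin{proof}
Otherwise $V|_H$ has an irreducible subquotient $\sigma$ with an $R_m$-fixed vector. By Lemma~\ref{lem:gen} applied to $\sigma^\vee$, $\sigma$ embeds in some $I(X)$ with all $|X_l|\geq1$. So the Jacquet module of $V|_H$ along $S$ has an irreducible subquotient whose cuspidal support consists of characters with real exponents $\leq0$.

By \cite{BZ}, this Jacquet module has a filtration whose quotients are induced from $V^{[k]}\nu^{1/2}\otimes\Gamma_{n-k}$, $0\le k\le n$. Here $\Gamma_{n-k}$ is the compactly induced Gelfand--Graev representation of $\GL_{n-k}$. The exponent $1/2=\frac12((2n+1-k)-(n-k)-n)$ comes from the modulus characters of $G$, $\GL_n$ and $H$. We have $V^{[0]}=0$. For $k\geq1$, the central exponents of $V^{[k]}$ are $\geq0$ by Casselman's criterion. So every irreducible subquotient has a positive exponent in its cuspidal support. This is a contradiction.
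\end{proof}

Put $L_{\As}(X)=\prod_lL(1,\chi_l|_{F^\times})\prod_{l<l'}L(1,\chi_l\chi_{l'})$.

\begin{thm}\label{thm:temp}
Let $V\subset\W$ be irreducible and tempered, with parameter $\phi$ and $c=c(\phi)$. Put $\Xi(W)=Z(W)L_{\As}/L_\phi$. Then $c$ is a level, and $V(m)=0$ for $m<c$. For every level $m=c+2k+i$ with $k\ge0$ and $i\in\{0,1\}$, the map $\Xi$ is a bijection from $V(m)$ onto $D^k\Theta^iA_k$.
\end{thm}

\begin{proof}
We know that $\Xi$ is injective. Put $\fa_m=\Xi(V^{R_m})$. By Lemma~\ref{lem:Z}, this is an $A$-module, $\fa_{m+2}=D\fa_m$ and $\Theta\fa_m\subset\fa_{m+1}$.

(I) \emph{The functional equation.} Since $V$ is tempered, $W(\p^a)$ is bounded by $\delta_B^{1/2}(\p^a)$ times a polynomial in $a$. So $\Psi_X$ and $Z(W)$ converge for $0<|X_l|<q^{1/2}$. In this region $L_\phi$ and $L_{\As}$ have no zeros or poles.

Let $\tau$ be an irreducible generic representation of $\GL_n$, and $\mathcal M$ the standard intertwining operator on the representation of $H$ induced from $\tau\nu^{s-1/2}$. By \cite[Theorems 1.1 and 1.2]{CW}, the Rankin--Selberg $\gamma$-factor is that of the $L$-parameters. Thus, for $\tau=\chi_1\times\dots\times\chi_n$,
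\[
\Psi(W,\mathcal M\xi)=C\,\frac{\gamma(s,\phi\otimes\phi_\tau)}{\gamma(2s-1,\tau,\As)}\,\Psi(W,\xi).
\]
The factor $C$ accounts for the choices of additive characters and of Weyl elements. At $s=1/2$ it is a monomial in $X$ whose exponents do not depend on $V$.

We take $X$ unitary, $s=1/2$ and $\xi=\xi^m$. The Gindikin--Karpelevich factor of $\xi^m$ is $D^m$ times that of $\xi^0$, up to a constant, because $R_m$ is conjugate to $R_0$ by a diagonal similitude. The $\varepsilon$-factor of $\phi\otimes\phi_\tau$ is $D^c$ times a monomial independent of $V$, up to a constant. We obtain
\begin{equation}\label{eq:FE}
\Xi(W;X^{-1})\doteq D^{c'-m}\,\Xi(W;X),\qquad c'=c+c_0,
\end{equation}
where the integer $c_0$ is independent of $V$ and $m$. We shall see in (IV) that $c_0=0$. The exponents in the Laurent series $\Xi(W)$ are bounded below, and by \eqref{eq:FE} they are bounded above. So $\Xi(W)$ is a symmetric Laurent polynomial.

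(II) \emph{Zeros and rank.} Let $\mathbf D=\{X\mid 0<|X_l|\leq1\text{ for all }l\}$. For $X\in\mathbf D$ the pairing $\Psi_X$ is non-zero, because the restrictions of $V$ to $\GL_n$ contain all compactly supported Whittaker functions \cite{BZ}. By Lemma~\ref{lem:gen} and \eqref{eq:Psi}, the $\fa_m$ taken together have no common zero in $\mathbf D$. Hence a single $\fa_m$ has no zero in $\mathbf D$ outside $\Theta=0$, and none at all if $E/F$ is ramified.

For generic unitary $X$ and any Weyl element $w$, the representations $I(X)$ and $I(wX)$ are irreducible and isomorphic. By the multiplicity one theorem \cite{AGRS}, the functionals $\Xi(\cdot\,;X)$ and $\Xi(\cdot\,;wX)$ on $V^{R_m}$ are proportional. So ratios of elements of $\fa_m$ are Weyl invariant, and $\fa_m$ has rank one over $A$.

It is finitely generated, and $A$ is factorial. Thus $\fa_m=g\fb$, where $\fb$ is an ideal of $A$ whose zero set has codimension at least two. The symmetric rational function $g$ is regular in codimension one, so it is a Laurent polynomial. It satisfies \eqref{eq:FE}.

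(III) \emph{Determination of $\fa_m$.} Write $g=\Theta^ig_1$ with $g_1$ prime to $\Theta$. Then $g_1$ has no zero in $\mathbf D$ outside $\Theta=0$, and its zero set is stable under $X\mapsto X^{-1}$. For generic unitary $X$, the function $u\mapsto g_1(uX)$ does not vanish at the points $u=-1/X_l$. So it has no zero in $\C^\times$, and is a monomial in $u$. Hence $g_1$ is homogeneous. Any zero of $g_1$ could then be scaled into $\mathbf D$ outside $\Theta=0$, so there is none. Therefore $g\doteq D^k\Theta^i$ for some $k\in\Z$, and \eqref{eq:FE} gives $m=c'+2k+i$.

If $m-c'$ is odd, then $i$ is odd and $\fa_m$ vanishes on $\Theta=0$. By (II) this cannot happen in the ramified case, so $c'$ is even there. It also follows from (II) that, in both cases, $\fa_m$ has no zero in $\mathbf D$ when $m-c'$ is even. For such $m$ we get $i=0$, and $\fb=A$ because every Weyl orbit meets $\mathbf D$. Now $\fa_{m+1}$ contains $\Theta\fa_m$ and has odd $i$. We conclude that
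\[
\fa_m=D^k\Theta^iA\qquad\text{for }m=c'+2k+i,\ k\in\Z,\ i\in\{0,1\}.
\]

(IV) \emph{Levels.} The polynomials in $\fa_m$ form the space $D^k\Theta^iA_k$, which is zero for $k<0$. This space contains $\Xi(V(m))$. Conversely, suppose that $E^1_{m+\partial}$ acts trivially, and that $W\in V^{R_m}$ has polynomial $\Xi(W)$. By \eqref{eq:fil}, $\eta^lW\in V(m+2l)$ for some $l$. Its zeta series is divisible by $D^l$. Applying Lemma~\ref{lem:eta} $l$ times, we get $W\in V(m)$. So $\Xi(V(m))=D^k\Theta^iA_k$ for such $m$.

Apply this to an irreducible unitary principal series which is induced from unramified characters and is trivial on $E^1$. Here $c=0$. By \eqref{eq:Iw} we have $\dim V(0)=1$, and also $\dim V(1)=1$ in the unramified case. This forces $c_0=0$. Finally, $E^1_{m+\partial}$ acts trivially on any $V$ as soon as $m\geq c$. The proof is complete.
\end{proof}

\section{Test vectors for the Whittaker functional}

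In this section we replace each standard module $M(\phi)$ by a Whittaker module with the same constituents, and deduce Theorem~\ref{thm:A}.

\begin{prop}\label{prop:std}
(i) A standard module with non-generic tempered datum has no non-zero $K_m$-fixed vectors.

(ii) For every parameter $\phi$, the conductor $c=c(\phi)$ is a level. There is a Whittaker module $\W(\phi)$ which has the same composition factors as $M(\phi)$, and which contains a $K_c$-fixed function $w_\phi$ with
\begin{equation}\label{eq:new}
w_\phi(1)=1,\qquad Z(w_\phi)=L_\phi/L_{\As}.
\end{equation}
We have $\W(\phi)^{K_m}=0$ for $m<c$. For $m=c+2k+i$ with $k\ge0$ and $i\in\{0,1\}$, the map $T\mapsto\eta^k\theta^iTw_\phi$ is a bijection from $A_k$ onto $\W(\phi)^{K_m}$.
\end{prop}

\begin{proof}
Consider the family $M_z=\delta_1\nu^{z_1}\times\dots\times\delta_r\nu^{z_r}\rtimes\pi_0$, $z\in\C^r$, where the $\delta_l$ are unitary discrete series and $\pi_0$ is tempered. Let the given standard module be $M_s$. Neither $\dim M_z^{K_m}$ nor the conductor of the parameter $\phi_z$ depends on $z$. For imaginary $z$, the module $M_z$ is a sum of tempered representations. None of them is generic if $\pi_0$ is not, and exactly one is generic otherwise. So Proposition~\ref{prop:ng} and Theorem~\ref{thm:temp} give (i). They also show that $\dim M(\phi)^{K_m}$ is $0$ for $m<c$ and is $\dim A_k$ for $m=c+2k+i$.

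Let $\pi_0$ be generic. The Jacquet integral is an entire family of non-zero Whittaker functionals on $M_z$ \cite{CS}. For a holomorphic section $f$, let $W_{f,z}$ be the associated Whittaker function. If $f$ is entire and fixed by $K_c$, then
\begin{equation}\label{eq:cont}
Z(W_{f,z})=W_{f,z}(1)\,L_{\phi_z}/L_{\As}
\end{equation}
for imaginary $z$, by Theorem~\ref{thm:temp}. Each coefficient of this identity is entire in $z$, so it holds for all $z$.

Choose a complex line through $s$ which contains a point where $M_z$ is irreducible. Let $\mathcal O$ be the ring of germs of holomorphic functions on this line at $s$, with uniformizer $t$. Let $\mathcal L$ be the $G$-module of germs of meromorphic sections $f$ such that $W_{f,z}(g)\in\mathcal O$ for all $g\in G$. It contains the holomorphic sections. For an open compact subgroup $K$, finitely many evaluations $f\mapsto W_{f,z}(g)$ separate $M_z^K$ at the irreducible point. So they separate the meromorphic $K$-fixed sections. Hence $\mathcal L^K$ is a lattice in the space of these sections.

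Put $\W(\phi)=\mathcal L/t\mathcal L$. By construction, evaluation at $z=s$ embeds it in $\W$. It has the same character as $M_s$, hence the same composition factors. The Bernstein center acts on it by scalars.

A generator of $\mathcal L^{K_c}$ is a multiple of an entire section by a power of $t$. So its image $w\ne0$ in $\W(\phi)$ satisfies \eqref{eq:cont} at $z=s$. Proposition~\ref{prop:K} shows that $w(1)\neq0$, and we put $w_\phi=w/w(1)$. The map $T\mapsto\eta^k\theta^iTw_\phi$ sends $A_k$ into $\W(\phi)^{K_m}$ by \eqref{eq:hecke}. It is injective by Lemma~\ref{lem:Z}, and so it is bijective by the dimension count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The standard module of a generic representation is irreducible (\cite{HM}, \cite{HO}). So $\W(\phi)$ is the Whittaker model of $\pi$, and Proposition~\ref{prop:std} applies.
\end{proof}

\section{Non-generic case}

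In this section we prove Theorem~\ref{thm:B}. We fix an infinitesimal parameter $\lambda$. The modules $\W(\phi)$ with infinitesimal parameter $\lambda$ have the same cuspidal support. So their sum is again a Whittaker module, and $Z$ is injective on its $R_m$-fixed vectors.

Let $\Pi(\phi)$ be the unique constituent of $M(\phi)$ which has a non-zero $K_{c(\phi)}$-fixed vector. Its conductor is $c(\phi)$.

\begin{lem}\label{lem:Pi}
The representation $\Pi(\phi)$ depends only on the stratum of $\phi$.
\end{lem}

\begin{proof}
By \eqref{eq:rank} and \eqref{eq:new}, both $c(\phi)$ and the function $w_\phi$ depend only on the stratum. The module generated by $w_\phi$ has $\Pi(\phi)$ as its unique irreducible quotient.
\end{proof}

\subsection{Annihilators}
We fix $\phi$ and write $c=c(\phi)$. We consider the three pairs
\begin{equation}\label{eq:pairs}
(\pi,m)=(\Pi(\phi),c),\qquad(J(\phi),c),\qquad(J(\phi),c+1).
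\end{equation}
Put $w=\theta^{m-c}w_\phi$. By Proposition~\ref{prop:std} and \eqref{eq:fil}, we have $\W(\phi)^{R_m}=Aw$.

\begin{lem}\label{lem:one}
Let $j_\phi(x)>0$.

(i) If $x\neq\pm1$, then $P(x+x^{-1})$ annihilates $\pi^{R_m}$.

(ii) Let $x=-1$ and let $E/F$ be unramified. If $m=c$, then $P(-2)$ annihilates $\pi^{R_m}$. If $m=c+1$, then $\pi^{R_m}=0$.
\end{lem}

\begin{proof}
Let $\phi'$ be the saturated parameter of the stratum in which the rank of $N_x$, and so of $N_{1/x}$, is larger by one. Then $c(\phi')>c$, and $\|\phi'\|<\|\phi\|$ by Lemma~\ref{lem:norm}. So neither $\Pi(\phi)$ nor $J(\phi)$ is a constituent of $\W(\phi')$. Hence $\pi$ is a subquotient of $\W(\phi)/(\W(\phi)\cap\W(\phi'))$.

In case (i) we have $c(\phi')=c+2$ and
\[
L_{\phi'}/L_\phi=\prod_l(1-xX_l)(1-x^{-1}X_l)=D\,P(x+x^{-1}).
\]
So $\eta P(x+x^{-1})w\doteq\theta^{m-c}w_{\phi'}$ by Lemma~\ref{lem:Z}. Hence $P(x+x^{-1})w\in\W(\phi')$.

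In case (ii) we have $c(\phi')=c+1$ and $L_{\phi'}/L_\phi=\Theta$. So $\theta w_\phi\doteq w_{\phi'}$ and $\eta P(-2)w_\phi\doteq\theta w_{\phi'}$. Both vectors lie in $\W(\phi')$.
\end{proof}

From now on, we consider the third pair in \eqref{eq:pairs} only when $j_\phi(-1)=0$. Let $\fj(\phi)$ be the ideal of $A$ generated by the derivatives $P^{(l)}(y)$, where $y\in\C$ and $0\leq l<d_\phi(y)$. These are $d=d(\phi)$ linearly independent elements of $A_1$. They express that the polynomial $P$ is divisible by $\prod_{y_0}(y-y_0)^{d_\phi(y_0)}$. Hence:
\begin{itemize}
\item $A/\fj(\phi)$ is a polynomial ring in $T_1,\dots,T_{n-d}$, and the image of $A_k$ consists of the polynomials of degree at most $k$;
\item the ideal $\fj(\phi)$ determines the function $d_\phi$;
\item $P(-2)\notin\fj(\phi)$ if $j_\phi(-1)=0$.
\end{itemize}

\begin{lem}\label{lem:ann}
The ideal $\fj(\phi)$ annihilates $\pi^{R_m}$.
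\end{lem}

\begin{proof}
Write $\phi=\phi_1\oplus\bigoplus_{l=1}^r(\sigma_l\oplus\sigma_l^*)$, where $\phi_1$ is discrete and the $\sigma_l$ are irreducible with $e(\sigma_1)\geq\dots\geq e(\sigma_r)\geq0$. For imaginary $z\in\C^r$, let $\phi_z$ be obtained by twisting $\sigma_l$ by $\nu^{z_l}$ and $\sigma_l^*$ by $\nu^{-z_l}$. Let $\pi_z$ be $\Pi(\phi_z)$ or $J(\phi_z)$, according as $\pi$ is $\Pi(\phi)$ or $J(\phi)$.

(I) \emph{Passage to the limit.} Suppose that $z\to0$ along a sequence, that $T_z\to T$ in $A_1$, and that $T_z$ annihilates $\pi_z^{R_m}$. We claim that $T$ annihilates $\pi^{R_m}$.

Let $I_z$ be induced from the essentially square-integrable representations with parameters $\sigma_l\nu^{z_l}$ and the generic representation with parameter $\phi_1$. It is the direct sum of $M(\phi_z)$ and of standard modules with non-generic tempered data. The latter have no $R_m$-fixed vectors, by Proposition~\ref{prop:std} (i) and \eqref{eq:fil}.

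Let $\pi=J(\phi)$. The intertwining operator $\mathcal I_z$ which defines the Langlands quotients is given by an absolutely convergent integral, so it is continuous in $z$. It maps $I_z^{R_m}$ onto $J(\phi_z)^{R_m}$. The hypothesis says that $\mathcal I_zT_zf_z=0$ for every continuous $R_m$-fixed section $f_z$, and this passes to the limit.

Let $\pi=\Pi(\phi)$. Choose continuous generators $v_z$ and $v_z^\vee$ of the $K_c$-fixed lines in $I_z$ and in its contragredient. The $A$-module $\Pi(\phi_z)^{R_c}$ is generated by its $K_c$-fixed line, because this is true for $\W(\phi_z)$. So the hypothesis says that $\langle gT_zv_z,v_z^\vee\rangle=0$ for all $g\in G$. This also passes to the limit.

(II) \emph{Separation of points.} Fix $y=x+x^{-1}$ with $|x|\leq1$, and put $j=j_\phi(x)$. We shall find arbitrarily small $z$ and $d_\phi(y)$ distinct points $y_l$, tending to $y$ as $z\to0$, such that Lemma~\ref{lem:one} for $\phi_z$ applies to each $P(y_l)$.

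Suppose that $x\neq\pm1$. Choose summands $\rho_1,\dots,\rho_j$ with end $x$, and $\rho'_1,\dots,\rho'_j$ with beginning $x$. Comparing ends and beginnings, we see that the conjugate dual of one of these can be isomorphic to one of them only if it is a self-dual $\rho_l$. The self-dual $\rho_l$ are all isomorphic. We group them into mutually dual pairs, leaving at most one over.

Twist both $\rho_l$ and $\rho'_l$ by $\nu^{u_l}$, and their duals by $\nu^{-u_l}$. The imaginary numbers $u_l$ are subject only to two conditions: the members of a pair receive opposite values, and a summand left over receives $0$. Then $j_{\phi_z}(xq^{-u_l})>0$ for every $l$. For small generic $u_l$, these $j$ points give distinct values $y_l$.

Suppose that $x=\pm1$. The summands $\rho_1,\dots,\rho_j$ with end $x$ have $e(\rho_l)<0$, so they can be twisted independently. For $l\leq j/2$, twist $\rho_{2l-1}$ by $\nu^{u_l}$ and $\rho_{2l}$ by $\nu^{-u_l}$. The end of the former and the beginning of the dual of the latter are both $xq^{-u_l}$. For small generic $u_l$, this gives $\lfloor j/2\rfloor$ distinct values $y_l\neq y$. If $x=-1$, $E/F$ is unramified and $j$ is odd, then $m=c$. In this case we leave $\rho_j$ fixed, and obtain the further point $y=-2$.

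(III) By Lemma~\ref{lem:one}, the divided differences $P[y_1,\dots,y_{l+1}]$, $0\le l<d_\phi(y)$, annihilate $\pi_z^{R_m}$. They tend to $P^{(l)}(y)/l!$. The lemma follows from (I).
\end{proof}

\begin{prop}\label{prop:exact}
If $\pi^{R_m}\neq0$, then $\pi^{K_m}$ is spanned by one non-zero vector $v$. The map $T\mapsto Tv$ induces an isomorphism $A/\fj(\phi)\simeq\pi^{R_m}$, and $\eta^kA_kv=\pi^{K_{m+2k}}$ for all $k\ge0$.
\end{prop}

\begin{proof}
For a representation $\sigma$ of finite length, put $h(\sigma)=\sum_k\dim\sigma^{K_{m+2k}}u^k$. The sum is over all $k\in\Z$ with $m+2k\geq0$. By Proposition~\ref{prop:std},
\[
h(M(\phi'))=u^{\lceil(c(\phi')-m)/2\rceil}(1-u)^{-n-1},
\]
and $h$ vanishes on the other standard modules. In the Grothendieck group, $\pi$ is an integral combination of standard modules with the same cuspidal support. Their parameters $\phi'$ have infinitesimal parameter $\lambda$, so $\lceil(c(\phi')-m)/2\rceil\leq d$. Since $\pi$ is a constituent of $M(\phi)$, no negative power of $u$ occurs in $h(\pi)$. Thus
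\[
h(\pi)=Q(u)(1-u)^{-n-1},\qquad Q\in\Z[u],\quad\deg Q\leq d .
\]

On the other hand, $\mathcal A=\bigoplus_kA_k$ is a graded polynomial ring in $n+1$ variables. By \eqref{eq:hecke}, it acts on $\mathcal N=\bigoplus_{k\geq0}\pi^{K(\p^k\Lambda_m)}$, whose Hilbert series is $h(\pi)$. The corresponding module for $\W(\phi)$ is free of rank one, so $\mathcal N$ is a subquotient of $\mathcal A$. By Lemma~\ref{lem:ann}, $\mathcal N$ is annihilated by $d$ independent linear forms. So it is a finitely generated graded module over a polynomial ring in $n+1-d$ variables. It follows that $(1-u)^d$ divides $Q$.

Hence $Q=Q(0)(1-u)^d$. We have $Q\neq0$ by \eqref{eq:fil}, and $Q(0)=\dim\pi^{K_m}\leq1$. So $Q(0)=1$, and $\mathcal N$ is a quotient of $\mathcal A$. It has the same Hilbert series as the quotient of $\mathcal A$ by the $d$ linear forms, so it equals this quotient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
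Suppose that an irreducible representation $\pi$ with parameter $\phi$ admits a newform. By Proposition~\ref{prop:std} (i), its tempered datum is generic. So $\pi=J(\phi)$, and $\pi^{R_c}$ or $\pi^{R_{c+1}}$ is non-zero.

We first compare the two parities in the unramified case. If $j_\phi(-1)>0$, then $\pi^{R_{c+1}}=0$ by Lemma~\ref{lem:one}. Let $j_\phi(-1)=0$, and let $\pi^{R_m}\neq0$ with $m\in\{c,c+1\}$. By Proposition~\ref{prop:exact}, $P(-2)$ is non-zero on $\pi^{R_m}$. The relation $\theta^2\doteq\eta P(-2)$ passes from $\W(\phi)$ to $\pi$, so $\pi^{R_{m+1}}\neq0$. Hence both $\pi^{R_c}$ and $\pi^{R_{c+1}}$ are non-zero in this case.

In every case $\pi^{R_c}\neq0$, and Proposition~\ref{prop:exact} gives $\pi^{K_c}\neq0$. We have proved that
\begin{equation}\label{eq:JP}
J(\phi)\text{ admits a newform if and only if }J(\phi)=\Pi(\phi).
\end{equation}
This gives (2). The dimension formula in (3) follows from Proposition~\ref{prop:exact} for $m=c$ and $m=c+1$, and the vanishing statement from Lemma~\ref{lem:one} (ii). By Proposition~\ref{prop:std}, $V(c+2k+i)=\eta^k\theta^iA_kv$. Since $\fj(\phi)v=0$, the vectors listed in (3) span this space. Their number is its dimension, so they form a basis.

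It remains to prove (1). Let $\Pi$ be the representation attached to a stratum by Lemma~\ref{lem:Pi}, and let $\phi^\circ$ be the saturated parameter of this stratum. Since $\Pi$ admits a newform, \eqref{eq:JP} gives $\Pi=J(\phi')=\Pi(\phi')$ for some $\phi'$ with infinitesimal parameter $\lambda$.

We claim that $\phi'$ lies in the stratum of $\phi^\circ$. Both $c(\phi')$ and $c(\phi^\circ)$ are equal to the conductor $N_\Pi$. By Proposition~\ref{prop:exact}, both $\fj(\phi')$ and $\fj(\phi^\circ)$ are equal to the annihilator of $\Pi^{R_{N_\Pi}}$. So $d_{\phi'}=d_{\phi^\circ}$. This determines the rank of $N_x$ for $x\neq\pm1$. It also determines the ranks of the alternating forms, because these are even. The rank of the symmetric form is then determined by the conductor, by \eqref{eq:rank}. The claim follows.

Since $J(\phi')$ is a constituent of $M(\phi^\circ)$, we have $\|\phi'\|\leq\|\phi^\circ\|$. By Lemma~\ref{lem:norm}, this forces $\phi'=\phi^\circ$. Thus $\Pi(\phi)=J(\phi^\circ)$ for every $\phi$ in the stratum. By \eqref{eq:JP}, $J(\phi)$ admits a newform exactly when $\phi=\phi^\circ$. The proof is complete.\qed

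\begin{rem}
Let $n=1$ and let $E/F$ be unramified. The saturated parameters of non-generic representations $J(\phi)$ are $\nu\oplus1\oplus\nu^{-1}$ and $\mu\nu^{1/2}\oplus\chi\oplus\mu\nu^{-1/2}$, with $\chi$ a conjugate-orthogonal character. Both have $d=1$. The first gives the trivial representation. For the second, $\dim V(m)$ is $1$ when $m-c(\chi)$ is even and non-negative, and is $0$ otherwise. These are the cases (RU1) and (RU2) of \cite{M2}.
\end{rem}

\end{document}
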